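\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Deformation quantization of the interacting Pais--Uhlenbeck oscillator: a sharp criterion for unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Pais--Uhlenbeck oscillator of any order $N=2n\geq4$, with arbitrary frequencies and a self-interaction $V(q)$, has a uniquely defined unitary evolution. For potentials of regular growth, the Hamiltonian is essentially self-adjoint if and only if $\int^\infty(q^{N-1}|V'(q)|)^{-1/N}dq$ diverges, and this is also the condition for the classical flow to be complete. When the integral converges, both deficiency indices are infinite, every non-real number is a $\star$-genvalue of a normalized Wigner function, and Moyal's equation has solutions that lose probability. This happens for every polynomial potential of degree at least three, whatever the sign and size of the coupling. In particular, we prove Smilga's conjecture that the quartic model collapses at the quantum level.
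\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Higher time derivatives appear in curvature-squared gravity and in many effective theories, and they lead to Hamiltonians that are unbounded from above and from below. The usual testing ground for the consequences is the Pais--Uhlenbeck oscillator~\cite{PU}. The free model is well understood. Berra--Montiel, Molgado and Rojas~\cite{BMR} found its Wigner functions and argued, through quantum canonical transformations, that it evolves unitarily even at equal frequencies; see also~\cite{Smilga09}. A ghost can only do harm when it interacts, however, and the interacting model is much less understood.

Classically, a nonlinear potential may leave the origin stable~\cite{PTZ}. For a quartic potential Smilga~\cite{Smilga05} found an island of stability, outside of which trajectories reach infinity in finite time. Blow-up has been proved for fourth order equations of this type in~\cite{GP,FM}, and for higher order Emden--Fowler equations in~\cite{KC,Astashova}. In~\cite[Sec.~5]{Smilga17} Smilga argued heuristically that the quantum quartic model also collapses. He conjectured that classical collapse of a ghost system entails loss of unitarity, and that a classically benign system stays benign after quantization. The review~\cite{Smilga26} gives a recent account.

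The available rigorous results on ghosts are mostly on the benign side. They cover bounded interactions~\cite{EP}, special integrable models~\cite{DeffayetA,DeffayetB}, and symbols whose derivatives of second and higher order are bounded~\cite{FvL}. For non-integrable unbounded couplings there is numerical evidence of long-lived states~\cite{MN}. Failure of self-adjointness is known for strongly repulsive Schr\"odinger operators~\cite{RS,Taira}, and the equivalence of classical and quantum completeness is conjectured on closed manifolds~\cite{CdV}. We know of no earlier result that decides the question for the Pais--Uhlenbeck oscillator with a superquadratic potential. Here we prove both of Smilga's conjectures for potentials $V(q)$ of regular growth, in every order, and we locate the exact threshold between the two behaviors.

Deformation quantization~\cite{BFFLS} suits this problem because it compares classical and quantum dynamics on the same phase space. Our approach is to cut phase space into boxes of growing size, on which the effective Planck constant tends to zero. In each box we use a positive quantization of Berezin's anti-Wick type~\cite{Berezin}, with wave packets adapted to the box, in the spirit of the Wick calculus of~\cite{Lerner}. On the classical side we show that blow-up survives small perturbations of the trajectory. For this we use the cone of vectors with at most one sign change, familiar from cyclic feedback systems~\cite{MPS}. A variational formula modeled on Ma\~n\'e's action potential~\cite{Mane} then gives a bounded observable that grows exponentially along the flow. Escape functions of a different kind are used in~\cite{Taira}. Finally, we obtain the deficiency indices by counting wave packets.

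Section~\ref{sec:DQ} recalls the phase space formalism and its relation to self-adjointness. Section~\ref{sec:PU} states and proves the criterion and applies it to polynomial interactions. Section~\ref{sec:disc} contains concluding remarks, and the Appendix contains the operator estimates.

\section{Deformation quantization}
\label{sec:DQ}

\subsection{Basic notions}

The Weyl--Wigner correspondence assigns to a kernel $K(x,x')$ on $\R^n\times\R^n$ the phase space function
\begin{equation}
\rho(q,p)=\frac{1}{(2\pi\hbar)^n}\int K\Big(q+\frac\xi2,q-\frac\xi2\Big)e^{-ip\cdot\xi/\hbar}\,d\xi .
\end{equation}
This map is a multiple of a unitary map on $L^2(\R^{2n})$ and extends to tempered distributions. For $K=\psi(x)\overline{\psi(x')}$ with $\|\psi\|=1$ it gives the normalized Wigner function $\rho_\psi$. The total probability is the trace of $K$.

Our Hamiltonians $H$ will be sums of a real quadratic form and a real, polynomially bounded potential. We write $\hat H$ for the Weyl quantization of $H$ on $C_c^\infty(\R^n)$ and $\bar H$ for its closure, whose domain contains the Schwartz space. Inner products are antilinear in the first entry. For $\rho\in L^2$, the Moyal products $H\star\rho$ and $\rho\star H$ are the distributions attached to $\hat H_xK$ and $\hat H^{\,t}_{x'}K$, where $t$ denotes the transpose. For polynomial $H$ these are the usual Bopp shifts.

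\subsection{Time evolution and self-adjointness}
\label{sec:dict}

The stationary and the time-dependent problems are
\begin{equation}
H\star\rho=E\rho,\qquad\qquad i\hbar\,\partial_t\rho=H\star\rho-\rho\star H .
\label{eq:moyal}
\end{equation}
We consider distributional solutions in $L^2(\R^{2n})$, continuous in $t$ in the second case. Their behavior is governed by the deficiency indices $\dim\ker(\hat H^*\mp i)$.

Suppose first that both indices vanish, so that $\hat H$ is essentially self-adjoint. If $H\star\rho=E\rho$, then $\int K(\cdot,x')\varphi(x')dx'$ lies in $\ker(\hat H^*-E)$ for every test function $\varphi$. Hence $\rho=0$ unless $E$ is real. Moreover, $\hat H_x-\hat H^{\,t}_{x'}$ is essentially self-adjoint on $C_c^\infty\otimes C_c^\infty$~\cite[Theorem VIII.33]{RS}. Pairing a solution of Moyal's equation with the unitary group of this operator shows that the solution is determined by its initial value. It is obtained by conjugation with the $\star$-exponential, which is the Weyl symbol of $e^{-it\bar H/\hbar}$.

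Suppose instead that both indices are infinite. For every non-real $E$ there is then an infinite-dimensional space of $\psi\in L^2$ with $\hat H^*\psi=E\psi$. Their Wigner functions satisfy $H\star\rho_\psi=E\rho_\psi$ and $\rho_\psi\star H=\bar E\rho_\psi$, so that
\begin{equation}
\rho(t)=e^{2t\,\mathrm{Im}E/\hbar}\rho_\psi
\label{eq:leak}
\end{equation}
solves Moyal's equation. It loses probability if $\mathrm{Im}\,E<0$. Each self-adjoint extension of $\hat H$ gives another solution with the same initial value, and this one conserves probability. The extensions are parametrized by the unitary group of an infinite-dimensional Hilbert space, and different extensions have different $\star$-exponentials. Thus $H$ does not determine the evolution. This is what we mean by \emph{quantum collapse}.

\section{Deformation quantization of the interacting oscillator}
\label{sec:PU}

\subsection{The model and the criterion}

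Let $n\geq2$ and $N=2n$, and define $c_j$ by $\prod_{i=1}^n(z+\Omega_i^2)=\sum_{j=0}^nc_jz^j$. The frequencies may coincide or vanish. The Lagrangian
\begin{equation}
L=\frac12\sum_{j=0}^n(-1)^{n-j}c_j\big(q^{(j)}\big)^2-V(q)
\end{equation}
has the equation of motion
\begin{equation}
\prod_{i=1}^n\Big(\frac{d^2}{dt^2}+\Omega_i^2\Big)q=f(q),\qquad f:=(-1)^nV' .
\end{equation}
With $q_j=q^{(j-1)}$, its Ostrogradsky Hamiltonian is
\begin{equation}
H=\sum_{j=1}^{n-1}p_jq_{j+1}+\frac{p_n^2}{2}-\frac12\sum_{j=0}^{n-1}(-1)^{n-j}c_jq_{j+1}^2+V(q_1).
\label{eq:H}
\end{equation}
For $n=2$ and $V=0$ this is the Hamiltonian of~\cite{BMR}.

We measure the growth of the real potential $V\in C^2(\R)$ by a nondecreasing function $\omega:[0,\infty)\to[1,\infty)$ with $\omega(2r)\leq C\omega(r)$. It plays the role of the frequency of the motion at amplitude $r$. Our hypotheses are
\begin{align}
|V''(q)|&\leq C\,\omega(|q|)^N&&\text{for all }q,\tag{A}\\
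|V'(q)|&\geq C^{-1}|q|\,\omega(|q|)^N&&\text{for all large }|q|.\tag{B}
\end{align}
No sign is prescribed at either end of the real line. Put
\begin{equation}
I=\int_1^\infty\frac{dr}{r\,\omega(r)} .
\end{equation}
Under (A) and (B), $I$ is finite exactly when $\int^\infty(q^{N-1}|V'(q)|)^{-1/N}dq$ is finite.

\begin{theorem}
\label{thm:main}
Let $n\geq2$ and $\hbar>0$, let the frequencies be arbitrary, and assume {\rm(A)}.
\begin{enumerate}
\item[\rm(i)] If $I=\infty$, the classical flow of $H$ is complete and $\hat H$ is essentially self-adjoint.
\item[\rm(ii)] If $I<\infty$ and {\rm(B)} holds, the classical flow is incomplete and both deficiency indices of $\hat H$ are infinite.
\end{enumerate}
\end{theorem}

By Section~\ref{sec:dict}, under (A) and (B) the following are therefore equivalent: divergence of $I$, classical completeness, essential self-adjointness, reality of all $\star$-genvalues, and uniqueness for Moyal's equation.

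The dilation $x\mapsto\sqrt\hbar\,x$ turns $\hat H/\hbar$ into the operator with $\hbar=1$ and potential $V(\sqrt\hbar\,q)/\hbar$, which obeys the same hypotheses. We set $\hbar=1$ from now on. The conjugation $\psi(x_1,x_2,x_3,\dots)\mapsto\overline{\psi(x_1,-x_2,x_3,\dots)}$, which reverses the even-numbered variables, commutes with $\hat H$. By von Neumann's theorem the two deficiency indices have a common value $d$. Constants $C$ below never depend on the scale indices $k$ and $m$.

\subsection{Phase space scales}

Write $j'=N+1-j$, and use the coordinates $y_j=q_j$ and $y_{j'}=(-1)^{n-j}p_j$ for $1\leq j\leq n$. The Hamiltonian vector field $X$, defined by $Xb=\{b,H\}$, has the components
\begin{equation}
\begin{gathered}
X_j=y_{j+1}\quad(1\leq j\leq n),\qquad X_{j'}=y_{j'+1}-c_{j-1}y_j\quad(2\leq j\leq n),\\
X_N=f(y_1)-c_0y_1 .
\end{gathered}
\end{equation}
For integers $k\geq0$ put
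\begin{equation}
\omega_k=\omega(2^k),\qquad w_{k,j}=2^k\omega_k^{\,j-1},\qquad D_k=\mathrm{diag}(w_{k,1},\dots,w_{k,N}).
\end{equation}
Then $I<\infty$ if and only if $\sum_k\omega_k^{-1}<\infty$. Let $|\cdot|$ be the maximum norm, let $|y|_k=|D_k^{-1}y|$, and let $Q_k=\{|y|_k\leq1\}$. These boxes exhaust $\R^N$, and there is a constant $\kappa$ with
\begin{equation}
2|y|_{k+1}\leq|y|_k\leq\kappa|y|_{k+1}.
\label{eq:norms}
\end{equation}
In the variable $u=D_k^{-1}y$ and the time $s=\omega_kt$, the vector field becomes
\begin{equation}
Y_k(u)=\big(u_2,\dots,u_N,f_k(u_1)\big)+\omega_k^{-2}L_ku,\qquad f_k(u_1)=\frac{f(2^ku_1)}{2^k\omega_k^N},
\label{eq:Y}
\end{equation}
with uniformly bounded matrices $L_k$. By (A), the $Y_k$ are bounded and Lipschitz on every compact set, uniformly in $k$. The effective Planck constant at scale $k$ is $\eps_k^2$, where $\eps_k=2^{-k}\omega_k^{-(N-1)/2}$. Indeed,
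\begin{equation}
\eps_k^2w_{k,j}w_{k,j'}=1,\qquad\det D_k=\eps_k^{-N},\qquad\omega_k\eps_k\leq2^{-k}.
\label{eq:eps}
\end{equation}
The last inequality uses $N\geq4$. It will make all quantum corrections summable.

Fix a real $\phi\in C_c^\infty((-1,1)^n)$ with $\|\phi\|=1$. With $\sigma_j=\eps_kw_{k,j}$, define the wave packet centered at $y=(q,p)$ by
\begin{equation}
\phi^k_y(x)=\frac{e^{ip\cdot x}}{\sqrt{\sigma_1\cdots\sigma_n}}\,\phi\Big(\frac{x_1-q_1}{\sigma_1},\dots,\frac{x_n-q_n}{\sigma_n}\Big).
\end{equation}
For bounded $b$ let
\begin{equation}
T_k(b)=(2\pi)^{-n}\int b(y)\,|\phi^k_y\rangle\langle\phi^k_y|\,dy .
\end{equation}
Then $T_k(1)=1$, and $T_k(b)\geq0$ if $b\geq0$. If $b$ is real and compactly supported, $T_k(b)$ has a kernel in $C_c^\infty$. In that case $\hat HT_k(b)$ is bounded, and so is $[\hat H,T_k(b)]=\hat HT_k(b)-(\hat HT_k(b))^*$. Let $[b]_k$ denote the Lipschitz constant of $b$ for the norm $|\cdot|_k$. The following estimates are proved in the Appendix.

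\begin{lemma}
\label{lem:op}
Assume {\rm(A)}, and let $b$ be real, Lipschitz and compactly supported.
\begin{enumerate}
\item[\rm(a)] If $b$ is supported in $Q_{k+1}$, then $\|i[\hat H,T_k(b)]-T_k(Xb)\|\leq C2^{-k}[b]_k$.
\item[\rm(b)] $\|T_k(b)-T_{k+1}(b)\|\leq C\eps_k[b]_k$.
\item[\rm(c)] $|\ip{\phi^k_y}{T_k(b)\phi^k_y}-b(y)|\leq C\eps_k[b]_k$ for all $y$.
\item[\rm(d)] If $\psi\in C_c^\infty$, then $\ip{\psi}{T_k(1_{\{|y|_k\geq1\}})\psi}\leq C_\psi\eps_k^2$ for large $k$.
\end{enumerate}
\end{lemma}

Choose a smooth $\theta$ with $0\leq\theta\leq1$, equal to $1$ on $\{|u|\leq1\}$ and supported in $\{|u|<2\}$. Put $\theta_k(y)=\theta(D_k^{-1}y)$, $\theta_{-1}=0$ and $\chi_k=\theta_k-\theta_{k-1}$. By~\eqref{eq:norms}, $\chi_k$ is nonnegative, is supported in $Q_{k+1}$, and vanishes on $Q_{k-1}$. Also $[\theta_k]_k+[\chi_k]_k\leq C$. The function $X\theta_k$ is supported in $\{1\leq|y|_k\leq2\}$, where $\chi_k+\chi_{k+1}=1$. Hence~\eqref{eq:Y} gives
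\begin{equation}
|X\theta_k|\leq C\omega_k(\chi_k+\chi_{k+1}),\qquad[X\theta_k]_k\leq C\omega_k .
\label{eq:Xtheta}
\end{equation}
Summation by parts gives $\sum_{k\leq l}T_k(\chi_k)=T_l(\theta_l)+\sum_{k<l}(T_k-T_{k+1})(\theta_k)$, which is bounded uniformly in $l$ by Lemma~\ref{lem:op}(b). Applying Lemma~\ref{lem:op}(b) also to $\chi_{k+1}$, we obtain
\begin{equation}
\sum_{k\geq0}T_k(\chi_k+\chi_{k+1})\leq C .
\label{eq:partition}
\end{equation}

\subsection{Unitary evolution}

We now prove part (i) of Theorem~\ref{thm:main}. On $Q_{k+1}$ we have $|X|_k\leq C\omega_k$. A trajectory going from $Q_k$ to $\partial Q_{k+1}$ covers a $|\cdot|_k$-distance of at least $1$, and so needs a time of at least $1/(C\omega_k)$. These times have an infinite sum, so the flow is complete.

Next let $\hat H^*\psi=\pm i\psi$, and put $\Theta_k=T_k(\theta_k)$. Since $\Theta_k\psi\in C_c^\infty$, we have $\ip{\psi}{\hat H\Theta_k\psi}=\mp i\ip{\psi}{\Theta_k\psi}$. Lemma~\ref{lem:op}(a) and~\eqref{eq:Xtheta} give
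\begin{equation}
2\ip{\psi}{\Theta_k\psi}=|\ip{\psi}{[\hat H,\Theta_k]\psi}|\leq C\omega_k\ip{\psi}{T_k(\chi_k+\chi_{k+1})\psi}+C2^{-k}\|\psi\|^2 .
\end{equation}
Divide by $\omega_k$ and sum. By~\eqref{eq:partition}, $\sum_k\omega_k^{-1}\ip{\psi}{\Theta_k\psi}$ is finite. On the other hand $0\leq\Theta_k\leq1$, so Lemma~\ref{lem:op}(d) and density imply $\ip{\psi}{\Theta_k\psi}\to\|\psi\|^2$. Since $\sum_k\omega_k^{-1}=\infty$, we conclude that $\psi=0$. This proves (i).

\subsection{Classical collapse}

In this subsection and the next we assume (A), (B) and $I<\infty$. In particular $\omega_k\to\infty$. By (B), $f$ has a constant sign near each end of the real line. After the reflection $y\mapsto-y$, if necessary, one of two cases holds:
\begin{quote}
\emph{Case I:} $f(q)>0$ for all large positive $q$.\\
\emph{Case II:} $qf(q)<0$ for all large $|q|$.
\end{quote}
By the Arzel\`a--Ascoli theorem, every subsequence of $(f_k)$ has a further subsequence converging locally uniformly to a locally Lipschitz function $g$ with $g(0)=0$. For fixed $v\neq0$, (B) and the doubling property of $\omega$ keep $|f_k(v)|$ away from zero for large $k$. Hence $g(v)>0$ for $v>0$ in Case~I, and $vg(v)<0$ for $v\neq0$ in Case~II. By~\eqref{eq:Y}, the corresponding $Y_k$ converge locally uniformly to the vector field of the system
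\begin{equation}
u_j'=u_{j+1}\quad(j<N),\qquad u_N'=g(u_1).
\label{eq:limit}
\end{equation}

Extend the index $j$ to all integers, by $u_{j+N}=u_j$ in Case~I and by $u_{j+N}=-u_j$ in Case~II. In both cases, solutions of~\eqref{eq:limit} satisfy
\begin{equation}
u_{j+1}>0\ \Longrightarrow\ u_j'>0\qquad\text{for every }j\in\mathbb Z .
\label{eq:sign}
\end{equation}
Define the open orthants $O_l=\{u_{l+1},\dots,u_{l+N}>0\}$ and the closed cone $\K=\bigcup_l\overline{O_l}$. In Case~I, $\K$ is the closed positive orthant. In Case~II it consists of the vectors $(u_1,\dots,u_N)$ with at most one change of sign. It is invariant under every $D_k$.

\begin{lemma}
\label{lem:cone}
A maximal forward solution of~\eqref{eq:limit} with $u(0)\in\K\setminus\{0\}$ lies in the interior of $\K$ for all $s>0$ and is unbounded.
\end{lemma}

\begin{proof}
By uniqueness, $u(s)$ never vanishes. Suppose that $u(s_0)\in\overline{O_l}$, and let $i$ be the largest index in $\{l+1,\dots,l+N\}$ with $u_i(s_0)>0$. Then $u_{i-N+1},\dots,u_i$ are nonnegative at $s_0$. Applying~\eqref{eq:sign} to $j=i-1,i-2,\dots$ in turn shows that $u(s)\in O_{i-N}$ for $s$ slightly larger than $s_0$.

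In Case~I all components are then positive and increasing for all later times. Since $u_1'=u_2$, the solution is unbounded.

In Case~II, the components $u_{l+1},\dots,u_{l+N-1}$ increase while $u\in O_l$. The solution can therefore leave $O_l$ only at a point of
\[
P_l=\{u_{l+1},\dots,u_{l+N-1}>0\},
\]
which is an open subset of $\overline{O_l}\cup\overline{O_{l-1}}$. By the first paragraph it then enters $O_{l-1}$. Every component vanishes once in $N$ consecutive exits. The exit times thus cannot accumulate inside the interval of existence, because $u$ would vanish at the accumulation point. Hence $u(s)$ lies in the interior of $\K$ for $s>0$, and lies in some $O_l$ except at isolated times.

Now consider the continuous function
\begin{equation}
F(u)=u_2^2+2\max(-u_1u_3,0)\geq0 .
\end{equation}
In each $O_l$ the list $u_1,u_2,u_3,u_4$ has no zero and at most one change of sign. If $u_1u_3>0$, then $F'=2u_2u_3>0$. If $u_1u_3<0$, then $F'=-2u_1u_4>0$. So $F$ increases strictly along every nonzero solution in $\K$. A bounded solution would be global and would have a limit point $v\in\K$ with $F(v)=\lim_{s\to\infty}F(u(s))>0$. Then $F$ would be constant along the nonzero solution starting at $v$, a contradiction.
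\end{proof}

To reach the quantum theory we need blow-up for approximate trajectories as well. Let $k(y)=\min\{k\geq0:y\in Q_k\}$. By a \emph{path} we mean a continuous, piecewise $C^1$ map $\gamma:[0,t_\gamma]\to\R^N$ with $0\leq t_\gamma<\infty$. Its \emph{defect} is
\begin{equation}
\D(\gamma)=\int_0^{t_\gamma}\big|\dot\gamma(t)-X(\gamma(t))\big|_{k(\gamma(t))}\,dt .
\end{equation}

\begin{lemma}
\label{lem:gate}
There is $\delta\in(0,1)$ with the following property. Let $k\geq1/\delta$, and let $\gamma$ be a path in $Q_{k+1}$ with $\gamma(0)\in\K\cap\partial Q_k$ and $\D(\gamma)\leq\delta$. Then $t_\gamma\leq1/(\delta\omega_k)$ and $|\gamma(t_\gamma)|_k\geq\delta$. If moreover $\gamma(t_\gamma)\in\partial Q_{k+1}$, then $\gamma(t_\gamma)\in\K$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(k_i,\gamma_i)$ for $\delta=1/i$. Put $u^i(s)=D_{k_i}^{-1}\gamma_i(s/\omega_{k_i})$ for $0\leq s\leq S_i:=\omega_{k_i}t_{\gamma_i}$. By~\eqref{eq:norms},
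\[
|u^i|\leq\kappa,\qquad\int_0^{S_i}\big|(u^i)'-Y_{k_i}(u^i)\big|\,ds\leq\kappa/i .
\]
Pass to a subsequence along which $f_{k_i}\to g$, $S_i\to S\in[0,\infty]$, and $u^i(0)$ converges to a unit vector in $\K$. Let $u$ be the solution of~\eqref{eq:limit} starting at this vector. By Lemma~\ref{lem:cone}, $|u(s_*)|>\kappa$ for some $s_*$. Gronwall's inequality gives
\[
\sup\big\{|u^i(s)-u(s)|:0\leq s\leq\min(S_i,s_*)\big\}\longrightarrow0 .
\]
Hence $S_i<s_*$ for large $i$, and $u^i(S_i)\to u(S)\neq0$. So the first two conclusions hold for large $i$, and the third must fail. In that case $|u^i(S_i)|\geq2$, which forces $S>0$. Then $u(S)$ is interior to $\K$, and $\gamma_i(t_{\gamma_i})\in\K$ for large $i$. This is a contradiction.
\end{proof}

Let $m\geq1/\delta$ and $y^m=(2^m,0,\dots,0)\in\K\cap\partial Q_m$. Consider a path starting at $y^m$ with $\D(\gamma)\leq\delta$. Cut it at the first times at which it reaches $\partial Q_{m+1},\partial Q_{m+2},\dots$, and apply Lemma~\ref{lem:gate} successively to the pieces and to their initial segments. This gives
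\begin{equation}
t_\gamma\leq\frac1\delta\sum_{k\geq m}\frac1{\omega_k},\qquad|\gamma(t)|_m\geq\delta\quad\text{for all }t .
\label{eq:robust}
\end{equation}
The true trajectory from $y^m$ has zero defect, so it cannot exist for all positive times. Thus the classical flow is incomplete.

From now on, $m$ is so large that the bound on $t_\gamma$ in~\eqref{eq:robust} is at most~$1$. We fix an integer $M$ with $2^M\delta>1$ and also require $m>M$. By~\eqref{eq:norms}, the paths in~\eqref{eq:robust} avoid $Q_{m-M}$.

\begin{lemma}
\label{lem:escape}
For each such $m$ there is a Lipschitz function $a$ on $\R^N$ with $0\leq a\leq e$, $a(y^m)\geq1$ and $a=0$ on $Q_{m-M}$, such that almost everywhere
\begin{equation}
Xa\geq a,\qquad w_{k(y),j}\,|\partial_ja(y)|\leq e/\delta\quad(1\leq j\leq N).
\label{eq:escape}
\end{equation}
\end{lemma}

\begin{proof}
Define
\begin{equation}
a(y)=\sup_\gamma\ e^{t_\gamma}\max\big(1-\D(\gamma)/\delta,\,0\big),
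\end{equation}
where $\gamma$ runs over all paths from $y^m$ to $y$. Only paths with $\D(\gamma)<\delta$ contribute. By~\eqref{eq:robust}, $a\leq e$ and $a=0$ on $Q_{m-M}$. The path of zero duration gives $a(y^m)\geq1$.

Append to a contributing path the straight segment from $y$ to $z$, traversed in a time that tends to zero. In the limit the defect grows by
\[
\ell(y,z)=\int_0^1|z-y|_{k(y+s(z-y))}\,ds\leq|z-y|_0 .
\]
Since $e^{t_\gamma}\leq e$, it follows that $a(z)\geq a(y)-(e/\delta)\ell(y,z)$. By symmetry, $a$ is Lipschitz and obeys the second bound in~\eqref{eq:escape} off the boundaries $\partial Q_k$. Appending instead a piece of the true flow $\Phi_t$ costs no defect, so $a(\Phi_ty)\geq e^ta(y)$ for small $t>0$. Therefore $Xa\geq a$ wherever $a$ is differentiable.
\end{proof}

\subsection{Quantum collapse}

We quantize the function $a$ scale by scale:
\begin{equation}
A=\sum_{k\geq0}T_k(\chi_ka).
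\end{equation}
The terms are nonnegative. By~\eqref{eq:partition} the series converges strongly, and $0\leq A\leq\Lambda$ with a constant $\Lambda\geq1$ independent of $m$.

Put $b_k=aX\theta_k$. Both $\chi_ka$ and $b_k$ vanish on $Q_{k-1}$ and are supported in $Q_{k+1}$. They vanish identically for $k<m-M$. By~\eqref{eq:Xtheta} and~\eqref{eq:escape}, $[\chi_ka]_k\leq C$ and $[b_k]_k\leq C\omega_k$. Since $X(\chi_ka)=\chi_kXa+b_k-b_{k-1}$,
\begin{equation}
\sum_{k\leq l}T_k\big(X(\chi_ka)\big)=\sum_{k\leq l}T_k(\chi_kXa)+\sum_{k<l}(T_k-T_{k+1})(b_k)+T_l(b_l).
\label{eq:telescope}
\end{equation}
By Lemma~\ref{lem:op}(a), the left side differs from $i[\hat H,\sum_{k\leq l}T_k(\chi_ka)]$ by at most $C2^{-m}$ in norm. The first sum on the right is at least $\sum_{k\leq l}T_k(\chi_ka)$, because $Xa\geq a$. The second sum has norm at most $C2^{-m}$, by Lemma~\ref{lem:op}(b) and~\eqref{eq:eps}. In a fixed state $\psi\in C_c^\infty$ the expectation of the last term is $O(\omega_l\eps_l^2)$ by Lemma~\ref{lem:op}(d), and so tends to zero. Letting $l\to\infty$, we find
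\begin{equation}
2\,\mathrm{Re}\ip{A\psi}{-i\bar H\psi}\geq\ip{\psi}{A\psi}-C2^{-m}\|\psi\|^2 .
\label{eq:growth}
\end{equation}
Both sides are continuous in the graph norm, so~\eqref{eq:growth} holds for all $\psi$ in the domain of $\bar H$.

There are many states in which $A$ is large. We have $\chi_m(y^m)=1$, $a(y^m)\geq1$ and $A\geq T_m(\chi_ma)$. By Lemma~\ref{lem:op}(c) there is $r_0\in(0,1)$, independent of $m$, such that for large $m$
\begin{equation}
\ip{\phi^m_y}{A\phi^m_y}\geq\frac34\qquad\text{for }y\in\mathcal B_m:=\{|y-y^m|_m\leq r_0\}.
\label{eq:large}
\end{equation}
By~\eqref{eq:eps}, the volume of $\mathcal B_m$ is $(2r_0)^N\eps_m^{-N}$. Each monomial $y_\mu y_\nu$ in~\eqref{eq:H} has $\mu+\nu\leq N+2$, and $\|\hat y_\mu\hat y_\nu\phi^m_y\|\leq Cw_{m,\mu}w_{m,\nu}$ on $\mathcal B_m$. Also $|V|\leq C4^m\omega_m^N$ on the support of these packets. Hence, for a suitable constant $C_1\geq1$,
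\begin{equation}
\|\hat H\phi^m_y\|\leq E_m:=C_1\,\omega_m\eps_m^{-2}\qquad\text{for }y\in\mathcal B_m .
\label{eq:energy}
\end{equation}

If $\bar H$ were self-adjoint, \eqref{eq:growth} and~\eqref{eq:large} would force the expectation of the bounded operator $A$ to grow exponentially in time. A discrete version of this argument gives a lower bound on $d$. Assume that $d<\infty$, allowing $d=0$. Take $m$ so large that $C2^{-m}\leq1/8$ in~\eqref{eq:growth}, and put
\begin{equation}
\eta=\frac1{32\Lambda},\qquad\tau=\frac{\eta}{E_m},\qquad J=\Big\lceil\frac{4\Lambda}{\tau}\Big\rceil\leq CE_m .
\end{equation}
The Cayley transform $W=(1-\frac{i\tau}2\bar H)(1+\frac{i\tau}2\bar H)^{-1}$ is an isometry defined on a closed subspace of codimension $d$. The domain of $W^J$ is therefore closed and has codimension at most $Jd$. Let $\Pi$ be the projector onto its orthogonal complement. We claim that
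\begin{equation}
\|\Pi\phi^m_y\|>\eta\qquad\text{for all }y\in\mathcal B_m .
\label{eq:claim}
\end{equation}

Suppose that this fails for some $\varphi=\phi^m_y$. Put $\psi_0=(1-\Pi)\varphi$ and $\psi_j=W^j\psi_0$ for $j\leq J$. These vectors have norm at most $1$. By~\eqref{eq:energy}, the vector $\tilde\psi=(1+\frac{i\tau}2\bar H)\varphi$ satisfies $\|\tilde\psi-\psi_0\|\leq3\eta/2$ and $\|W\tilde\psi-\tilde\psi\|=\tau\|\hat H\varphi\|\leq\eta$. Since $W$ is isometric,
\[
\|\psi_{j+1}-\psi_j\|=\|\psi_1-\psi_0\|\leq4\eta .
\]
The midpoint $\xi_j=(\psi_j+\psi_{j+1})/2$ belongs to the domain of $\bar H$. It satisfies $\psi_{j+1}-\psi_j=-i\tau\bar H\xi_j$ and $\|\xi_j-\psi_j\|\leq2\eta$. For $\alpha_j=\ip{\psi_j}{A\psi_j}$, inequality~\eqref{eq:growth} gives
\begin{equation}
\alpha_{j+1}-\alpha_j=2\tau\,\mathrm{Re}\ip{A\xi_j}{-i\bar H\xi_j}\geq\tau\Big(\alpha_j-4\Lambda\eta-\frac18\Big)=\tau\Big(\alpha_j-\frac14\Big).
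\end{equation}
By~\eqref{eq:large}, $\alpha_0\geq3/4-2\Lambda\eta\geq1/2$. Thus $\alpha_J\geq1/2+J\tau/4>\Lambda$, which contradicts $A\leq\Lambda$. This proves~\eqref{eq:claim}.

Since $T_m(1)=1$, it follows that
\begin{equation}
Jd\geq\mathrm{tr}\,\Pi=(2\pi)^{-n}\int\|\Pi\phi^m_y\|^2dy\geq(2\pi)^{-n}\eta^2(2r_0)^N\eps_m^{-N}.
\end{equation}
Using $J\leq C\omega_m\eps_m^{-2}$, $N\geq4$ and~\eqref{eq:eps}, we conclude that
\begin{equation}
d\geq\frac{\eps_m^{2-N}}{C\omega_m}\geq\frac{1}{C\omega_m\eps_m^2}\geq\frac{4^m}{C}
\end{equation}
for all large $m$. This is impossible, so $d=\infty$. The proof of Theorem~\ref{thm:main} is complete.

\subsection{Polynomial interactions and equal frequencies}

A polynomial of degree at most two satisfies (A) with $\omega=1$. A polynomial of higher degree satisfies (A) and (B) with $\omega(r)=(1+r)^{(\deg V-2)/N}$. For the logarithmic family below we take $\omega(r)=[\log(e+r^2)]^{\beta/N}$. Theorem~\ref{thm:main} then gives the following.

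\begin{corollary}
Let $N=2n\geq4$, and let the frequencies be arbitrary.
\begin{enumerate}
\item[\rm(a)] For a real polynomial $V$, the operator $\hat H$ is essentially self-adjoint if and only if $\deg V\leq2$.
\item[\rm(b)] For $V(q)=\lambda q^2[\log(e+q^2)]^\beta$ with real $\lambda\neq0$ and $\beta\geq0$, the operator $\hat H$ is essentially self-adjoint if and only if $\beta\leq N$.
\end{enumerate}
In all the remaining cases of {\rm(a)} and {\rm(b)}, both deficiency indices are infinite.
\end{corollary}

The frequencies entered the proof only through the term $\omega_k^{-2}L_ku$ in~\eqref{eq:Y} and through constants. We never used the transformation to uncoupled oscillators, which is singular when two frequencies coincide. The equal frequency case therefore needs no limiting procedure. For $V=0$ we recover the known unitarity of the free model.

The model of~\cite{Smilga05,Smilga17} is
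\begin{equation}
L=\frac12\big[\ddot q^2-2\Omega^2\dot q^2+\Omega^4q^2\big]-\frac\lambda4q^4 .
\end{equation}
It falls under Case~I for $\lambda>0$ and under Case~II for $\lambda<0$. It undergoes quantum collapse for every $\lambda\neq0$. This includes small positive couplings, for which the classical island of stability is as large as one wishes.

\section{Discussion}
\label{sec:disc}

We have shown that a single integral decides the classical and the quantum completeness of the Pais--Uhlenbeck oscillator with a potential of regular growth. Unitarity extends beyond quadratic potentials, but only by logarithmic factors. Past the threshold, Moyal's equation admits the decaying solutions~\eqref{eq:leak}. Probability can then be conserved only by choosing a self-adjoint extension, which amounts to infinitely many boundary conditions at infinity that the Lagrangian does not supply.

This differs in two ways from an ordinary particle on a line. For $N=2$ the same integral is essentially the familiar $\int^\infty|V|^{-1/2}dq$, but it matters only for repulsive potentials, and the deficiency indices never exceed two~\cite[Appendix to Sec.~X.1]{RS}. With higher derivatives the sign of the potential is irrelevant, because a restoring force produces oscillations of growing amplitude. The indices are infinite because the number of escaping wave packets grows faster than their range of energies.

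Our result gives no estimate of the lifetime of a state prepared inside the island of stability, and it is compatible with very long lifetimes. It also does not settle Smilga's conjectures for arbitrary ghost systems. Interactions involving derivatives, exponentially growing potentials, and potentials with different growth rates at the two ends lie outside our hypotheses.

\appendix
\section{Technical steps for the operator estimates}

We prove Lemma~\ref{lem:op}, omitting the index $k$ where it is fixed. For $\varphi\in L^2$ write $\varphi_y(x)=e^{ip\cdot x}\varphi(x-q)$. Plancherel's theorem gives
\begin{equation}
(2\pi)^{-n}\int|\ip{\varphi_y}{\psi}|^2dy=\|\varphi\|^2\|\psi\|^2 .
\label{eq:planch}
\end{equation}
By the Cauchy--Schwarz inequality, the operator $(2\pi)^{-n}\int h(y)|\varphi_y\rangle\langle\tilde\varphi_y|dy$ thus has norm at most $\|h\|_\infty\|\varphi\|\|\tilde\varphi\|$. We have $(\hat y_\mu-y_\mu)\phi^k_y=(\hat y_\mu\phi^k_0)_y$, and $\|\hat y_\mu\phi^k_0\|\leq C\eps w_\mu$ by~\eqref{eq:eps}. Hence, for bounded $h$ with compact support,
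\begin{equation}
\|\hat y_\mu T(h)-T(y_\mu h)\|\leq C\eps w_\mu\|h\|_\infty .
\label{eq:mult}
\end{equation}

\medskip\noindent\emph{Proof of (a).} The operators $\hat y_\nu$ generate phase space translations, under which $T$ is covariant. Therefore $i[\hat y_\nu,T(b)]=T(\{b,y_\nu\})$, and $\|\{b,y_\nu\}\|_\infty\leq[b]_k/w_{\nu'}$. Each quadratic monomial of $H$ is a product $y_\mu y_\nu$ of commuting factors with $\mu+\nu\leq N+2$. For such a monomial,
\[
i[\hat y_\mu\hat y_\nu,T(b)]=\hat y_\mu T(\{b,y_\nu\})+T(\{b,y_\mu\})\hat y_\nu .
\]
By~\eqref{eq:mult} and its adjoint, this differs from $T(\{b,y_\mu y_\nu\})$ in norm by at most
\[
C\eps[b]_k\Big(\frac{w_\mu}{w_{\nu'}}+\frac{w_\nu}{w_{\mu'}}\Big)=2C\eps[b]_k\,\omega_k^{\mu+\nu-N-1}\leq2C\eps\,\omega_k[b]_k .
\]

For the potential, we perform the integration over $p$ and write
\[
T(b)=\int G_qB_qG_q\,dq .
\]
Here $G_q$ is multiplication by $\phi^k_0(x-q)$, and $B_q=b(q,\hat p)$ is a Fourier multiplier. Note that $\int\|G_q\psi\|^2dq=\|\psi\|^2$, and that only $|q_1|\leq2^{k+1}$ contributes. Fix $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
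\[
R_q(s)=\zeta(s)\big[V(q_1+\sigma_1s)-V(q_1)-\sigma_1sV'(q_1)\big].
\]
On the support of $G_q$,
\[
V(x_1)=V(q_1)+V'(q_1)(x_1-q_1)+R_q\big((x_1-q_1)/\sigma_1\big).
\]
The first two terms contribute exactly $T(\{b,V\})$ to $i[V,T(b)]$, since $i[x_1,B_q]=-(\partial_{p_1}b)(q,\hat p)$.

For the remainder, $\sigma_1\leq1$ and (A) give $\|R_q\|_{C^2}\leq C\sigma_1^2\omega_k^N$. Write $R_q(s)=\int\tilde R_q(\xi)e^{i\xi s}d\xi$. By the Cauchy--Schwarz inequality,
\[
\int|\xi\,\tilde R_q(\xi)|\,d\xi\leq C\|R_q\|_{H^2}\leq C\sigma_1^2\omega_k^N .
\]
Conjugation by $e^{i\xi x_1/\sigma_1}$ shifts $\hat p_1$ by $\xi/\sigma_1$, so
\[
\big\|[e^{i\xi x_1/\sigma_1},B_q]\big\|\leq\frac{|\xi|\,[b]_k}{\sigma_1w_N}.
\]
The commutator of the remainder with $B_q$ therefore has norm at most
\[
C\sigma_1\omega_k^N[b]_k/w_N=C\eps\,\omega_k[b]_k ,
\]
uniformly in $q$. The same bound holds after multiplying on both sides by $G_q$ and integrating over $q$. Since $\eps_k\omega_k\leq2^{-k}$, part (a) follows.

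\medskip\noindent\emph{Proof of (b) and (c).} For $l\in\{k,k+1\}$, the modulus $|\ip{\phi^k_y}{\phi^l_z}|$ is a function $\Gamma(y-z)$. The widths of the packets at the two scales are uniformly comparable. After rescaling, the overlap is thus the Fourier transform, in the momentum difference, of a product of two test functions with uniformly bounded derivatives. It vanishes when the rescaled position difference is large. Hence
\[
\Gamma(v)\leq C\big(1+|v|_k/\eps_k\big)^{-N-2},\qquad\int|v|_k\,\Gamma(v)\,dv\leq C\eps_k ,
\]
where we used $\det(\eps_kD_k)=1$. Now write
\[
T_k(b)-T_{k+1}(b)=T_k(b)T_{k+1}(1)-T_k(1)T_{k+1}(b).
\]
The matrix element of this operator between $\psi$ and $\tilde\psi$ is bounded by
\[
(2\pi)^{-2n}[b]_k\iint|\ip{\psi}{\phi^k_y}|\;|y-z|_k\,\Gamma(y-z)\;|\ip{\phi^{k+1}_z}{\tilde\psi}|\,dy\,dz .
\]
Young's inequality and~\eqref{eq:planch} give (b). For (c), take $l=k$ and note that $\Gamma\leq1$ and
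\[
\ip{\phi^k_y}{T_k(b)\phi^k_y}-b(y)=(2\pi)^{-n}\int\big(b(z)-b(y)\big)\Gamma(y-z)^2\,dz .
\]

\medskip\noindent\emph{Proof of (d).} Consider the measure $d\mu=(2\pi)^{-n}|\ip{\phi^k_y}{\psi}|^2dy$. Since $\psi$ has compact support, $\mu$ is carried by a set $\{|q_j|\leq C_\psi+\sigma_j\text{ for all }j\}$. For large $k$ we have $|q_j|<w_{k,j}$ on this set, so only the momenta can make $|y|_k\geq1$. The identity
\[
p_j\ip{\phi^k_y}{\psi}=\ip{\phi^k_y}{\hat p_j\psi}-\ip{(\hat p_j\phi^k_0)_y}{\psi}
\]
and~\eqref{eq:planch} give
\[
\int p_j^2\,d\mu\leq2\|\hat p_j\psi\|^2+C\eps_k^2w_{k,j'}^2\|\psi\|^2 .
\]
Finally, $w_{k,j'}\geq2^k\omega_k^n\geq1/\eps_k$ for $j\leq n$. Chebyshev's inequality now yields $\mu(|p_j|\geq w_{k,j'})\leq C_\psi\eps_k^2$, which proves (d).

\end{document}
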